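\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\subsectionnewline}{\mbox{}\medskip}

\begin{document}

\title[Online Monotone Selection: A Short Proof]
{Online Selection of a Monotone Subsequence: A Short Proof of the Moment Bounds and the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An increasing subsequence is to be chosen online from $n$ independent observations with a common continuous distribution, so as to maximize its expected length. Arlotto, Nguyen, and Steele determined the mean and the variance of the resulting length up to logarithmic errors, and they proved that it is asymptotically normal. We give a short, self-contained proof of their entire theorem, with explicit constants. The main observation is that one step of the Bellman recursion turns the bound $c/(2x^{1/2})$ on the slope of the value function into the same bound with $c+1/c$ in place of $c$. This accounts for both logarithmic error terms. The normal limit then follows from a pathwise comparison with a sum of independent random variables.

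\bigskip

\noindent {\sc Key Words.} Monotone subsequence, online selection, Bellman equation, variance bounds, Bruss--Robertson inequality, central limit theorem.

\bigskip

\noindent {\sc Mathematics Subject Classification (2020).}
Primary: 60C05, 60F05, 90C40; Secondary: 60G40, 90C39.
\end{abstract}

\maketitle

\section{Introduction}

Independent random variables $X_1,\ldots,X_n$ with a known continuous distribution $F$ are shown to a selector one at a time. Each must be kept or discarded as soon as it appears, and the values that are kept must increase. A \emph{policy} $\pi$ is any rule of this kind whose decision about $X_i$ is measurable with respect to $\F_i=\sigma\{X_1,\ldots,X_i\}$. We write $L_n(\pi)$ for the number of values that it keeps.

The problem is due to \citet{SS}, who showed that $\E[L_n(\pi)]$ is maximized by a unique policy $\pi_n^*$ and that
$$
\E[L_n(\pi_n^*)]\sim(2n)^{1/2}\quad\text{as } n\to\infty.
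$$
By the work of \citet{BR} and \citet{G}, the right side is an upper bound for every $n$. \citet{ANS} then proved the following theorem, which they stated with $O(1)$ and $O(\log n)$ for the explicit error terms given here. The purpose of this note is to give it a simple proof.

\begin{theorem}[Mean, Variance, and Limit Law]\label{thm:main}
If $F$ is continuous, then for every $n\geq1$,
\begin{equation}\label{eq:mean}
(2n)^{1/2}-1-\frac16\log n\leq\E[L_n(\pi_n^*)]\leq(2n)^{1/2},
\end{equation}
\begin{equation}\label{eq:variance}
\frac13\E[L_n(\pi_n^*)]-2\leq\Var[L_n(\pi_n^*)]\leq\frac13\E[L_n(\pi_n^*)]+1+\frac16\log n.
\end{equation}
Moreover, as $n\to\infty$,
\begin{equation}\label{eq:clt}
\frac{3^{1/2}\{L_n(\pi_n^*)-(2n)^{1/2}\}}{(2n)^{1/4}}\Longrightarrow N(0,1).
\end{equation}
\end{theorem}

The only result that we quote without proof is the classical central limit theorem for bounded independent summands. Several of the ideas, however, come from two lines of earlier work.

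\subsection*{\sc First Connection: Analysis of the Bellman Equation}\subsectionnewline

When the observations arrive by a Poisson process, the analog of Theorem \ref{thm:main} is due to \citet{BD1,BD2}; \citet{GS} sharpened it and gave a renewal proof of the limit law. For a fixed sample size, \citet{ANS} derive the lower bound in \eqref{eq:mean} from the Poisson result, by way of a submodularity property of the value functions. For \eqref{eq:variance} they analyze two models, proving that the value functions are concave for uniform $F$ and convex for exponential $F$. For \eqref{eq:clt} they use a martingale central limit theorem, whose variance hypothesis they check with a second martingale.

Two direct proofs of a logarithmic bound for the mean came later. \citet{AWX} analyzed an explicit policy and obtained the error $2(1+\log n)$. \citet{Sek} compared the value functions with a succession of test functions, the first of them a square root, and found that
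\begin{equation}\label{eq:sek}
\E[L_n(\pi_n^*)]=(2n)^{1/2}-\frac1{12}\log n+O(1).
\end{equation}
Neither paper treats the variance.

We also compare with a square root, but we compare \emph{slopes}. The induction step is then an algebraic identity with no remainder to estimate, and the resulting bound controls the variance as well as the mean. This makes the Poisson model, submodularity, and the exponential model unnecessary. From \citet[Sections 4, 5, and 7]{ANS} we retain the derivative recursion, the concavity in the uniform model, and the argument for the lower bound in \eqref{eq:variance}. All three are proved below.

\subsection*{\sc Second Connection: Selection Under a Sum Constraint}\subsectionnewline

\citet{CFW} observed that the selection problem is equivalent to the online packing of uniform items into a unit knapsack. The number of items that can be packed with hindsight was bounded in mean by \citet{BR}, and its limit law was studied by \citet{BK}. The pathwise inequality behind the mean bound is isolated in \citet[Section 2]{St}.

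Recently, \citet{AKX} proved a central limit theorem for the optimal knapsack policy under a broad class of weight distributions, and their uniform case gives \eqref{eq:clt}. They estimate the derivative of the value function of a heuristic policy, find the variance of its count to first order, and apply a martingale central limit theorem. They then pass to the optimal policy by noting that both counts lie below the hindsight count and, by the regret bound of \citet{AX}, have nearly its mean. We use the same principle, that ordered variables with close means are close in $L^1$. We apply it to the majorant in the pathwise Bruss--Robertson inequality, which is already a sum of independent terms. No auxiliary policy or martingale limit theorem is then required.

\subsection*{\sc Organization of the Proof}\subsectionnewline

Section \ref{se:value} sets up the Bellman recursion and differentiates it. Section \ref{se:slope} proves the slope bound and deduces the lower bound for the mean. Section \ref{se:variance} proves \eqref{eq:variance}, and Section \ref{se:clt} proves the upper bound for the mean together with \eqref{eq:clt}. The steps that appear to be new are Proposition \ref{pr:slope} and the upper bound of Proposition \ref{pr:variance}.

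\section{The Value Functions and Their Derivatives}\label{se:value}

The variables $Y_i=1-F(X_i)$ are independent and uniform on $[0,1]$, and almost surely their order is the reverse of that of the $X_i$. We may therefore select a \emph{decreasing} subsequence of the $Y_i$. The \emph{state} $R_i$ is the last value selected by time $i$, with $R_i=1$ if there is none. Throughout, $Y$ is a uniform variable on $[0,1]$ and $z_+=\max\{z,0\}$.

The \emph{value functions} are defined on $[0,1]$ by $v_0=0$ and the Bellman recursion
\begin{equation}\label{eq:bellman}
v_{k+1}(x)=v_k(x)+\E[a_k(x,Y)],\qquad
a_k(x,y)=\{1+v_k(y)-v_k(x)\}_+\,\1(y\leq x).
\end{equation}
In particular, $v_1(x)=x$, and $v_k(0)=0$ for all $k$.

We recall why this solves the selection problem. If a policy has made $N_i$ selections by time $i$, then, whether or not it accepts $Y_i$,
$$
N_i+v_{n-i}(R_i)\leq N_{i-1}+v_{n-i}(R_{i-1})+a_{n-i}(R_{i-1},Y_i).
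$$
Given $\F_{i-1}$, the right side has mean $N_{i-1}+v_{n-i+1}(R_{i-1})$. Hence $\E[L_n(\pi)]\leq v_n(1)$, with equality exactly when all $n$ of these inequalities are almost sure equalities. This identifies $\pi_n^*$: in state $x$, it accepts a value $y$ that has $k$ observations after it when
$$
y\leq x\quad\text{and}\quad v_k(x)-v_k(y)\leq1.
$$
Ties have probability zero by Lemma \ref{lm:derivative} below. Likewise, $v_k(x)$ is the mean number of selections that this rule makes from $k$ observations when it starts in state $x$.

It helps to let the tolerance in the acceptance rule vary. For $0\leq t\leq1$, put
$$
p_k(x,t)=\P\big(Y\leq x,\ v_k(x)-v_k(Y)\leq t\big),
$$
and write $p_k(x)=p_k(x,1)$ for the acceptance probability. If $v_k$ is increasing, then $A=a_k(x,Y)$ takes values in $[0,1]$, and $\P(A\geq1-t)=p_k(x,t)$ for $0\leq t<1$. In that case
\begin{equation}\label{eq:moments}
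v_{k+1}(x)-v_k(x)=\E[A]=\int_0^1p_k(x,t)\,dt,\qquad
\E[A^2]=\int_0^12(1-t)\,p_k(x,t)\,dt.
\end{equation}

\begin{lemma}[Derivative Recursion and Concavity]\label{lm:derivative}
For each $k\geq1$, the function $v_k$ is concave and continuously differentiable on $[0,1]$, with $v_k'\geq1$. Furthermore,
\begin{equation}\label{eq:derivative}
v_{k+1}'(x)=1+\{1-p_k(x)\}\,v_k'(x).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds for $v_1(x)=x$; suppose that it holds for $v_k$. Let $g$ be the inverse of $v_k$, extended continuously by $g(s)=0$ for $s<0$. Then $p_k(x,t)=x-g(v_k(x)-t)$, so \eqref{eq:moments} and the substitution $s=v_k(y)$ give
\begin{equation}\label{eq:increment}
v_{k+1}(x)-v_k(x)=x-\int_{v_k(x)-1}^{v_k(x)}g(s)\,ds
=x-\int_{x-p_k(x)}^x y\,v_k'(y)\,dy.
\end{equation}
The middle expression has the continuous derivative $1-p_k(x)v_k'(x)$. This proves \eqref{eq:derivative}, and it shows that $v_{k+1}'$ is continuous and at least $1$.

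Next, $p_k(x)$ is the length of the set $\{r\in[0,x]:v_k(x)-v_k(x-r)\leq1\}$, and this set grows with $x$ because $v_k$ is concave. Thus $1-p_k$ and $v_k'$ are both non-negative and non-increasing. By \eqref{eq:derivative}, $v_{k+1}'$ is non-increasing as well.
\end{proof}

\section{A Slope Bound and the Mean}\label{se:slope}

Define a sequence of constants by
$$
c_1=2,\qquad c_{k+1}=c_k+\frac1{c_k}.
$$
Squaring gives $c_{k+1}^2\geq c_k^2+2$, so $c_k^2\geq2k+2$. We show that $v_k$ is nowhere steeper than $c_kx^{1/2}$. The induction works because a small slope forces a wide acceptance interval, and by \eqref{eq:derivative} a wide interval keeps the next slope small.

\begin{proposition}[Slope Bound]\label{pr:slope}
For $k\geq1$, $0<x\leq1$, and $0\leq t\leq1$,
\begin{equation}\label{eq:slope}
v_k'(x)\leq\frac{c_k}{2x^{1/2}}
\qquad\text{and}\qquad
p_k(x,t)\geq\frac{2tx^{1/2}}{c_k}-\frac{t^2}{c_k^2}.
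\end{equation}
\end{proposition}

\begin{proof}
The first inequality holds for $k=1$, since $v_1'=1$. Suppose that it holds for $k$. Integrating, we have $v_k(x)-v_k(y)\leq c_k(x^{1/2}-y^{1/2})$ for $0\leq y\leq x$, and this is at most $t$ whenever
$$
(x^{1/2}-t/c_k)_+^2\leq y\leq x.
$$
Hence $p_k(x,t)\geq x-(x^{1/2}-t/c_k)^2$, which is the second inequality for $k$. We now use both inequalities, with $t=1$, to bound the two non-negative factors in \eqref{eq:derivative}:
$$
v_{k+1}'(x)\leq1+\Big(1-\frac{2x^{1/2}}{c_k}+\frac1{c_k^2}\Big)\frac{c_k}{2x^{1/2}}
=\frac{c_k+1/c_k}{2x^{1/2}}.
$$
This is the first inequality for $k+1$.
\end{proof}

Since $c_n\geq(2n)^{1/2}$, the next corollary contains the lower half of \eqref{eq:mean}.

\begin{corollary}[Lower Bound for the Mean]\label{cor:mean}
For every $n\geq1$,
\begin{equation}\label{eq:gap}
c_n-v_n(1)\leq1+\frac16\log n.
\end{equation}
\end{corollary}

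\begin{proof}
By \eqref{eq:moments} and \eqref{eq:slope} at $x=1$,
$$
v_{k+1}(1)-v_k(1)\geq\int_0^1\Big(\frac{2t}{c_k}-\frac{t^2}{c_k^2}\Big)dt
=\frac1{c_k}-\frac1{3c_k^2}\geq c_{k+1}-c_k-\frac1{6(k+1)}.
$$
Sum over $1\leq k<n$, and use $c_1-v_1(1)=1$ and $\sum_{j=2}^n1/j\leq\log n$.
\end{proof}

\section{Inferences for the Variance}\label{se:variance}

Let $w_k(x)$ be the variance of the number of selections that the optimal rule makes from $k$ observations when it starts in state $x$. Thus $w_n(1)=\Var[L_n(\pi_n^*)]$. We bound the excess of $w_k$ over $v_k/3$ by $2xv_k'(x)-v_k(x)$, a quantity that would vanish if $v_k$ were exactly a multiple of $x^{1/2}$.

\begin{proposition}[Variance Bounds from Value and Slope]\label{pr:variance}
For $k\geq1$ and $0\leq x\leq1$,
\begin{equation}\label{eq:w}
-2x\leq w_k(x)-\frac13v_k(x)\leq2x\,v_k'(x)-v_k(x).
\end{equation}
\end{proposition}

\begin{proof}
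We first estimate the variance created in one step. Fix $k$ and $x$, and write $p=p_k(x)$ and $A=a_k(x,Y)$. The acceptance interval is $[x-p,x]$, and for $0\leq t\leq1$ concavity gives
$$
v_k(x)-v_k(x-tp)\leq t\{v_k(x)-v_k(x-p)\}\leq t.
$$
Therefore $p_k(x,t)\geq tp$. By \eqref{eq:moments}, the difference
$$
\E[A^2]-\frac p3=\int_0^12(1-t)\{p_k(x,t)-tp\}\,dt
$$
then lies between $0$ and $2\int_0^1\{p_k(x,t)-tp\}\,dt=2\E[A]-p$. Since $0\leq\E[A]\leq p$, we obtain
\begin{equation}\label{eq:one-step}
-p^2\leq\Var[A]-\frac p3\leq2\E[A]-p.
\end{equation}

To add up these estimates, we use the transition operator of the optimal rule,
$$
P_kf(x)=(1-p)f(x)+\int_{x-p}^xf(y)\,dy.
$$
With $e(x)=x$ and $u_k(x)=x\,v_k'(x)$, we have the four identities
\begin{alignat*}{2}
e(x)-P_ke(x)&=p^2/2,&\qquad\quad v_{k+1}(x)-P_kv_k(x)&=p,\\
w_{k+1}(x)-P_kw_k(x)&=\Var[A],&\qquad\quad u_{k+1}(x)-P_ku_k(x)&=\E[A].
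\end{alignat*}
The one for $e$ is a direct integration, and the one for $v$ restates \eqref{eq:bellman}. The one for $w$ is the law of total variance: given the first of $k+1$ observations, the number of selections has mean $v_k(x)+A$, and its variance is $w_k$ evaluated at the new state. For $u$, the recursion \eqref{eq:derivative} says that $u_{k+1}(x)=x+(1-p)u_k(x)$, so by \eqref{eq:increment},
$$
u_{k+1}(x)-P_ku_k(x)=x-\int_{x-p}^xy\,v_k'(y)\,dy=\E[A].
$$

These identities and \eqref{eq:one-step} show that $f_{k+1}\geq P_kf_k$ for each of the two sequences
$$
f_k=w_k-\tfrac13v_k+2e\qquad\text{and}\qquad f_k=2u_k-\tfrac23v_k-w_k.
$$
In both cases $f_1\geq0$, because $u_1(x)=v_1(x)=x$ and $w_1(x)=x(1-x)$. Since $P_k$ preserves non-negativity, we have $f_k\geq0$ for all $k$, and this is \eqref{eq:w}.
\end{proof}

Now take $k=n$ and $x=1$. By \eqref{eq:slope} and \eqref{eq:gap},
$$
-2\leq w_n(1)-\frac13v_n(1)\leq c_n-v_n(1)\leq1+\frac16\log n,
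$$
which proves \eqref{eq:variance}.

\section{An Independent Sum and the Central Limit Theorem}\label{se:clt}

The next lemma is the pathwise Bruss--Robertson inequality, applied to the gaps between successive selections. Measuring the gaps modulo one places them in an independent uniform sample, whatever policy is used.

\begin{lemma}[Majorization by an Independent Sum]\label{lm:majorant}
Let $n\geq2$ and $\lambda=(n/2)^{1/2}$. For any policy $\pi$, there are independent uniform variables $U_1,\ldots,U_n$ on $[0,1]$, defined on the same probability space as the observations, such that
\begin{equation}\label{eq:majorant}
L_n(\pi)\leq S_n:=\lambda+\sum_{i=1}^n(1-\lambda U_i)_+.
\end{equation}
Moreover, $\E[S_n]=(2n)^{1/2}$ and $\Var[S_n]=\frac13(2n)^{1/2}-\frac12$.
\end{lemma}

\begin{proof}
Let $U_i=(R_{i-1}-Y_i)\bmod1$. This variable is $\F_i$-measurable, and its conditional distribution given $\F_{i-1}$ is uniform. Hence the $U_i$ are independent and uniform.

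If $Y_i$ is selected, then $U_i=R_{i-1}-R_i$ almost surely, so the sum of $U_i$ over the selected indices is at most $1$. Summing the inequality $1\leq\lambda U_i+(1-\lambda U_i)_+$ over those indices gives \eqref{eq:majorant}.

Finally, since $\lambda\geq1$, the variable $(1-\lambda U_i)_+$ has mean $1/(2\lambda)$ and second moment $1/(3\lambda)$. Thus $\E[S_n]=\lambda+n/(2\lambda)$ and $\Var[S_n]=n/(3\lambda)-n/(4\lambda^2)$, and these are the stated values.
\end{proof}

Taking expectations in \eqref{eq:majorant} proves the upper half of \eqref{eq:mean} for $n\geq2$, and the case $n=1$ is trivial.

For the limit law we use a standard case of Lindeberg's theorem: if the entries of a triangular array are uniformly bounded and independent within rows, and if the variances of the row sums tend to infinity, then the standardized row sums converge in distribution to $N(0,1)$. With Lemma \ref{lm:majorant}, this gives
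\begin{equation}\label{eq:sum-clt}
\frac{3^{1/2}\{S_n-(2n)^{1/2}\}}{(2n)^{1/4}}\Longrightarrow N(0,1).
\end{equation}
Now take $\pi=\pi_n^*$. The difference $S_n-L_n(\pi_n^*)$ is non-negative, so Corollary \ref{cor:mean} gives
\begin{equation}\label{eq:L1}
\E\big|S_n-L_n(\pi_n^*)\big|=(2n)^{1/2}-\E[L_n(\pi_n^*)]\leq1+\frac16\log n.
\end{equation}
Hence $n^{-1/4}\{S_n-L_n(\pi_n^*)\}\to0$ in probability, and we may replace $S_n$ by $L_n(\pi_n^*)$ in \eqref{eq:sum-clt}. This proves \eqref{eq:clt} and completes the proof of Theorem \ref{thm:main}. \qed

\section{Concluding Remarks}

The proof of \eqref{eq:clt} uses neither concavity nor the variance bounds, and optimality enters only through the mean in \eqref{eq:L1}. The same limit law therefore holds for \emph{every} sequence of policies $\pi_n$, Markovian or not, with
$$
\E[L_n(\pi_n)]=(2n)^{1/2}-o(n^{1/4}).
$$
The policy of \citet{AWX} is an example; a version of it is also covered by the theorem of \citet{AKX}.

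The constants in Theorem \ref{thm:main} are not optimized. By \eqref{eq:sek}, the error in \eqref{eq:mean} has the right order, but the coefficient $1/6$ is twice the true one. In the Poisson model, \citet{GS} show that the variance also has a logarithmic second term. The argument given here bounds such a term for fixed $n$, but it does not identify its coefficient.

\end{document}
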